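# Local Problems Beyond Paths: A Dichotomy from the Perspective of Descriptive Combinatorics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grebík and Rozhoň proved that $\mathsf{BOREL}=\mathsf{MEASURE}=\mathsf{BAIRE}=\mathsf{fiid}$ for local problems with inputs on oriented paths. We determine exactly how far this collapse extends.

Every locally finite Borel graph is of one of two kinds. In the first, a point or a pair of ends can be selected in each component in a Borel way, and the four notions of solvability agree for every single instance. In the second, the graph contains a subdivision of one fixed forest, and Borel solvability differs from each of the other three notions.

As a consequence, the collapse holds for a finitely generated group if and only if the group is virtually cyclic. It holds for a class closed under topological minors if and only if the class has bounded pathwidth. Its exact threshold in terms of the growth of $r$-balls is $3r+O(1)$.

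## 1 Introduction

A locally checkable labeling problem asks for a labeling of a graph that passes a test of bounded radius at every vertex. We study how much is gained by allowing a definable solution to use randomness, or to fail on a small set.

**Definition 1.1 (LCLs).** An *LCL* $\Pi$ consists of finite alphabets $\Sigma_{in},\Sigma_{out}$, a radius $r$, and an isomorphism-invariant test on labeled rooted $r$-balls. An *input* labels the vertices and ordered edges of a graph by $\Sigma_{in}$. A *solution* labels the vertices by $\Sigma_{out}$ so that every ball passes the test. An *instance* is a locally finite Borel graph together with an LCL and a Borel input.

**Descriptive Combinatorics.** The strictest demand we consider is a Borel solution. An instance is *measurably solvable* if, for each Borel probability measure, it has a Borel solution off a null set. It is *Baire solvable* if, for each compatible Polish topology, it has a Borel solution off a meager set.

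**Factors of iid Processes.** An instance is *fiid solvable* if a Borel rule, given independent random labels on the vertices, solves each component almost surely. On a family of graphs, these four notions define the classes $\mathsf{BOREL}$, $\mathsf{MEASURE}$, $\mathsf{BAIRE}$ and $\mathsf{fiid}$ (see Section 4).

**Earlier Results.** Grebík and Rozhoň [GR] showed that the four classes coincide on oriented paths, and that membership in them is $\mathsf{PSPACE}$-complete. Cull [Cul] recently classified LCLs without inputs on 2-regular Borel forests and proved an effectivization theorem for them. The collapse is known to fail on regular trees [Mar, BCG+]. It also fails on $\mathbb Z^d$ for $d\ge2$, by a theorem of Berlow, Bernshteyn, Lyons and Weilacher [BBLW].

### 1.1 Our Contribution

A locally finite Borel graph is *smooth* if some Borel set meets every component in a finite nonempty set.

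**Definition 1.2.** A locally finite Borel graph is *line-like* if it splits into two invariant Borel parts as follows. The first part is smooth. In each component of the second part, one can select an unordered pair of distinct ends so that the finite sets separating a selected pair form a Borel family.

The *canopy forest* $\mathbb T$ has vertex set $\mathbb N\times2^{\mathbb N}$. For $i\in\{0,1\}$, the vertex $(n,ib)$ is joined to its parent $(n+1,b)$. A *Borel subdivision of $\mathbb T$* in $G$ is a Borel injection $\theta:V(\mathbb T)\to V(G)$ together with a Borel choice, for each edge $uv$, of a path from $\theta(u)$ to $\theta(v)$. The interiors of these paths must be disjoint from one another and from the image of $\theta$.

Every locally finite Borel graph with two-ended components is line-like.

**Theorem 1.3.** *There are LCLs $\Pi_1,\Pi_2$ such that every instance of $\Pi_1$ is measurably, Baire and fiid solvable, every instance of $\Pi_2$ is Baire solvable, and every locally finite Borel graph $G$ satisfies exactly one of the following.*

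* **(A)** *$G$ is line-like. For every instance on $G$, Borel, measurable, Baire and fiid solvability are equivalent.*
* **(B)** *$G$ contains a Borel subdivision of $\mathbb T$. Some instance of $\Pi_1$ on $G$ has no Borel solution, and some instance of $\Pi_2$ on $G$ is neither measurably nor fiid solvable.*

*Moreover, consider an LCL and a Borel family of inputs on $G$. In case (A), the set of parameters for which there is a Borel solution is always coanalytic. In case (B), it can be $\mathbf\Sigma^1_2$-complete.*

Already on oriented paths, (A) is stronger than the equality in [GR], because it concerns one given action and input rather than the worst case.

**Corollary 1.4.** *The equality $\mathsf{BOREL}=\mathsf{MEASURE}=\mathsf{BAIRE}=\mathsf{fiid}$ holds*

1. *for free Borel actions of a finitely generated group $\Gamma$, if and only if $\Gamma$ is virtually cyclic;*
2. *for graphs whose finite subgraphs lie in a class $\mathcal G$ closed under topological minors, if and only if $\mathcal G$ has bounded pathwidth;*
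3. *for graphs with $|B(v,r)|\le 3r+1+g(r)$ for all $v$ and $r$, where $g:\mathbb N\to\mathbb N$ is nondecreasing, if and only if $g$ is bounded.*

*In all the failing cases,*
$$\Pi_1\in(\mathsf{MEASURE}\cap\mathsf{BAIRE}\cap\mathsf{fiid})\setminus\mathsf{BOREL},\qquad \Pi_2\in\mathsf{BAIRE}\setminus(\mathsf{MEASURE}\cup\mathsf{fiid}).$$

**Derandomization.** It was conjectured in [GR] that $\mathsf{BOREL}=\mathsf{MEASURE}=\mathsf{fiid}$ under subexponential growth. The result of [BBLW] refutes this at quadratic growth, even without inputs. Corollary 1.4(3) gives the exact threshold in the setting of [GR], where inputs are allowed. Our separations do use inputs, and they do not distinguish $\mathsf{MEASURE}$ from $\mathsf{fiid}$.

**Origin of the Ideas.**

* Our phases are the intertwined paths of [GR], defined so that no orientation is needed. The problem $\Pi_1$ is a version of their 3-coloring of blocks.
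* The analysis of $\Pi_1$ rests on the shift graph of [KST], whose Borel and measurable chromatic numbers are known to differ [Mil]. The $\mathbf\Sigma^1_2$-hardness comes from [TV].
* Chains of separators are a standard tool for two-ended graphs; see [CJM+].
* Our Cantor schemes follow the classical Glimm–Effros construction. Related dichotomies are due to Hjorth and Miller [HM] for selecting ends, and to de Rancourt and Miller [dRM] for selecting classes of a subrelation.
* Subdividing trees to obtain linear growth appears in [CDG+].

## 2 Warm-up: Coloring Blocks on the Canopy

Both $\Pi_1$ and $\Pi_2$ use the following inputs. Some ordered edges are marked as *arrows*. Each arrow is either *plain* or a *gate*, and each gate has a *parity* in $\mathbb Z/2$. If several arrows leave a vertex, all of them are ignored. A *block* is a component of the graph of plain arrows.

To deal with directed cycles, both problems allow an extra output $*$. A vertex may output $*$ only if it receives an arrow from a vertex that outputs $*$. All other constraints ignore these vertices and their incident arrows. Thus $*$ can appear only at a vertex from which arrows can be followed backwards forever.

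**Definition 2.1.** The problem $\Pi_1$ asks for colors in $\{0,1,2\}$ that agree across plain arrows and differ across gates.

**Claim 2.2.** *If $G$ contains a Borel subdivision of $\mathbb T$, then some instance of $\Pi_1$ on $G$ has no Borel solution.*

*Proof.* Direct every edge of the subdivision towards the parent, and use no other arrows. Then $*$ cannot occur. For an infinite set $y\subseteq\mathbb N$ with characteristic sequence $a$ and minimum $n$, put $v_y=\theta(n,a_na_{n+1}\dots)$. Make the arrow leaving each $v_y$ a gate, and make all other arrows plain.

The gate leaving $v_y$ enters the block of $v_{y\setminus\{\min y\}}$. So a Borel solution gives a Borel 3-coloring of the infinite subsets of $\mathbb N$ in which $y$ and $y\setminus\{\min y\}$ always receive different colors. By the Galvin–Prikry theorem [GP], all infinite subsets of some infinite set have the same color. This is a contradiction. ∎

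## 3 Intuition for the Dichotomy

In a line-like graph, only a bounded amount of information can travel between the two selected ends. This leaves finitely many long-range behaviors, which we call phases, and a Borel choice of a phase gives a Borel solution. If no such choice exists, we find a Cantor set on which changes of arbitrarily late digits permute the phases. Measurable, Baire measurable and random rules cannot keep track of all these changes.

If the graph is not line-like, then no large family of disjoint finite trees can be arranged along lines. We can therefore join three copies of a tree from the outside. Two of them form a larger binary tree, and the third may be sacrificed to keep the new root accessible. Repeating this produces the canopy.

## 4 Definitions and Complexity Classes

Let $G$ be a locally finite Borel graph on a Polish space $X$, with graph distance $d$. We write $[A]$ for the union of the components that meet $A$, and call $A$ *invariant* if $A=[A]$. We use the following standard facts.

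* **(F1)** Quantification over a component preserves Borelness (Lusin–Novikov). The components are the orbits of a Borel action of a countable group $\Lambda=\{\gamma_0,\gamma_1,\dots\}$ (Feldman–Moore).
* **(F2)** A locally finite Borel graph has a Borel maximal independent set [KST]. A Borel family of finite subsets of components has a Borel maximal disjoint subfamily [KM, Lemma 7.3].
* **(F3)** Given countably many Borel sets, some finer Polish topology with the same Borel sets makes them clopen and makes the action of $\Lambda$ continuous [Kec, §13].

Fix a Borel linear order on $X$. List $[x]$ as $e_0(x),e_1(x),\dots$ by distance from $x$, breaking ties by this order. Then $d(x,e_j(x))\le j$.

By compactness, it is a Borel condition that a labeling of a finite set extends to a solution on its component. So we can find, in a Borel way, the extension that is lexicographically least with respect to $(e_j(x))_j$. In particular, an instance on a smooth graph has a Borel solution as soon as every component has a solution.

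The enumerations $e_j$ also give a standard Borel structure to the set of pairs $(x,\omega)$ with $\omega\in[0,1]^{[x]}$.

**Definition 4.1.** An instance is

* *measurably solvable* if, for every Borel probability measure on $X$, it has a Borel solution on an invariant conull Borel set;
* *Baire solvable* if, for every Polish topology on $X$ with the same Borel sets, it has a Borel solution on an invariant comeager Borel set;
* *fiid solvable* if there is a Borel map $F(x,\omega)$ such that, for every component $C$ and almost every $\omega\in[0,1]^C$, the labeling $F(\cdot,\omega)$ is a solution on $C$.

For a family of graphs, an LCL belongs to $\mathsf{BOREL}$, $\mathsf{MEASURE}$, $\mathsf{BAIRE}$ or $\mathsf{fiid}$ if all its instances on these graphs are solvable in the respective sense.

Borel solvability implies the other three notions. Each of the three implies that every component has a solution; for the first two, use a point mass or an isolated point.

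**Remark 4.2.** In [GR], an fiid rule may depend only on the isomorphism type of the rooted labeled component. Corollary 1.4 also holds with this definition. Indeed, our rule for $\Pi_1$ has this form. Also, a problem in $\mathsf{BOREL}$ has such a rule: solve it on the Borel graph of all rooted input-labeled components allowed in the family, equipped with injective $\omega$.

When degrees are bounded, our edge inputs can be replaced by vertex inputs. Add a coloring in which vertices at distance at most two differ, and let each vertex name the type of its arrow and the color of its head.

## 5 Proof of Theorem 1.3

### 5.1 Cantor Schemes

Let $E_0$ denote eventual equality on $2^{\mathbb N}$. Let $\mathcal I$ be a $\sigma$-ideal of Borel sets that is closed under $A\mapsto[A]$ and does not contain $X$.

Apply (F3) to the sets $\{x:\gamma x=\delta x\}$ and $\{x:\gamma x\text{ is adjacent to }\delta x\}$ for $\gamma,\delta\in\Lambda$, and to any countably many further sets. Then remove the union of all open sets that belong to $\mathcal I$. This union is invariant, and it belongs to $\mathcal I$ by second countability. What remains is a nonempty closed invariant set $Z$, and *no nonempty open subset of $Z$ belongs to $\mathcal I$*. From now on, open sets are taken in $Z$.

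We build nonempty open sets $U_n$ and elements $g_n\in\Lambda$ in rounds. In round $n$, we first shrink $U_n$ to a nonempty open set $V_n$. We then choose $g_n$ and $U_{n+1}$ so that
$$U_{n+1}\text{ and }g_nU_{n+1}\text{ are disjoint subsets of }V_n.$$
For $s\in2^n$, put $g_s=g_0^{s_0}\cdots g_{n-1}^{s_{n-1}}$.

**Lemma 5.1.** *The shrinking can be done so that, however the other choices are made, there is a continuous injection $\varphi:2^{\mathbb N}\to Z$ with*

1. *$\varphi(0^nb)\in V_n$ and $\varphi(sb)=g_s\varphi(0^nb)$ for all $s\in2^n$ and $b\in 2^{\mathbb N}$;*
2. *$[\varphi(a)]=[\varphi(a')]$ if and only if $a\,E_0\,a'$.*

*Proof.* Fix a complete metric on $Z$. Take $V_n$ so small that $\overline{V_n}\subseteq U_n$ and each $g_sV_n$, $s\in2^n$, has diameter less than $2^{-n}$. We also require that each $h=g_t^{-1}\gamma_kg_s$, with $s,t\in2^n$ and $k\le n$, either fixes $V_n$ pointwise or satisfies $hV_n\cap V_n=\emptyset$. This is possible because fixed point sets are clopen.

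Let $\varphi(a)$ be the unique point of $\bigcap_n g_{a\restriction n}V_n$. Continuity, injectivity and (1) are immediate, and (1) gives the backward implication in (2).

Suppose that $\gamma_k\varphi(a)=\varphi(a')$. Write $a=sb$ and $a'=tb'$ with $s,t\in2^k$. Then $g_t^{-1}\gamma_kg_s$ sends $\varphi(0^kb)\in V_k$ to $\varphi(0^kb')\in V_k$. So these two points are equal, and $b=b'$. ∎

Write $a^{(n)}$ for the sequence $a$ with digit $n$ flipped. Given $q\ge1$, put
$$Q_n(a)=\{a,a^{(n)},a^{(n+1)},\dots,a^{(n+q-1)}\}.$$
All our probabilistic lower bounds use the next lemma, which is proved in Appendix A.

**Lemma 5.2.** *Let $\varphi:2^{\mathbb N}\to X$ be a Borel injection that maps the $E_0$-class of almost every $a$ into one component. Choose $a$ uniformly, and then choose $\omega\in[0,1]^{[\varphi(a)]}$ uniformly. For every Borel set $A$ of such pairs,*
$$\liminf_{n\to\infty}\mathbb P\big[(a',\omega)\in A\text{ for all }a'\in Q_n(a)\big]\ \ge\ \mathbb P[A]^{q+1}.$$

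### 5.2 Separators and Phases

In Sections 5.2–5.4, the graph $G$ is line-like and carries a fixed instance of radius $r$.

**Separators.** Let $C$ be a component with two selected ends. A *separator* is a finite connected set $S$ that separates them. Let $S^+$ be its $2r$-neighborhood, and let $k$ be the least value of $|S^+|$ in $C$. By (F2), there is a Borel family $\mathcal S$ of separators attaining this minimum, with at least one member in each such component, such that the sets $S^+$ are pairwise disjoint.

Call the two ends left and right for the moment. Let $L(S)$ and $R(S)$ be the components of $C-S$ that contain them. Any other $S'\in\mathcal S$ in $C$ meets the connected set $L(S)\cup S\cup R(S)$, so it lies in $L(S)$ or in $R(S)$.

Suppose that $S'\subseteq R(S)$. The set $C\setminus R(S)$ is connected, avoids $S'$ and contains the left end, so it lies in $L(S')$. Symmetrically, $C\setminus L(S')\subseteq R(S)$. Hence the relation $S'\subseteq R(S)$ linearly orders the members of $\mathcal S$ in $C$. A member lies between two others exactly when it separates them. In particular, bounded intervals are finite.

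Call $C$ *regular* if the order has type $\mathbb Z$. Otherwise it has one or two extreme members. So $G$ is smooth outside the regular components.

In a regular component, we write the members of $\mathcal S$ as $(S_i)_{i\in\mathbb Z}$. This is only notation: our definitions do not change if the numbering is shifted or reversed.

**States.** A *state* at $S_i$ is the restriction to $S_i^+$ of a solution on $C$. We say that the solution *passes through* this state. There are at most $M=|\Sigma_{out}|^k$ states at each separator. Two states are *compatible* if some solution passes through both.

An $r$-ball either lies in $S_i^+$ or lies in one component of $C-S_i$. So if two solutions have the same state at $S_i$, we get a new solution by using one of them on $R(S_i)$ and the other elsewhere. Induction and compactness give the following.

> **Gluing.** Suppose that one state is given at each of some of the separators, and that consecutive given states are compatible. Then one solution passes through all of them.

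Let $N(u)$ be the set of states compatible with $u$. Write $u\approx v$ if $N(u)\,\triangle\,N(v)$ is finite. A *phase* is an $\approx$-class that contains all the states of some solution. All these notions are Borel. For phases this follows from compactness, since it is enough to check the condition on finitely many separators at a time.

**Lemma 5.3.** *In a regular component the following hold.*

1. *There are finitely many $\approx$-classes.*
2. *If a solution passes through $u,w,v$ in this order and $u\approx v$, then $w\approx u$.*
3. *If $P$ is a phase and $u\in P$, then $P\setminus N(u)$ is finite.*

*Proof.* (1) Take finitely many states, all strictly between $S_i$ and $S_j$. Suppose that two of them are compatible with the same states at $S_i$ and $S_j$. By gluing, they are compatible with the same states beyond $S_i$ and $S_j$, so they are equivalent. Thus there are at most $4^M$ classes.

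(2) By gluing, $N(u)\cap N(v)\subseteq N(w)\subseteq N(u)\cup N(v)$, apart from the finitely many states in the interval from $u$ to $v$.

(3) Let $f$ be a solution whose states $f_i$ all lie in $P$. Let $v\in P$ be a state at $S_j$ with $j>0$. Since $v\approx f_0$, the state $v$ is compatible with some $f_i$ with $i<0$. A solution through $f_i$ and $v$ has a state $w$ at $S_0$, and $w\in P$ by (2). The case $j<0$ is symmetric.

Therefore $P$ is covered by the finitely many sets $N(w)$, where $w\in P$ is a state at $S_0$. Each of them differs from $N(u)$ by a finite set. ∎

**Lemma 5.4.** *Let $Y$ be a Borel union of regular components. If one phase can be chosen in each of them in a Borel way, then there is a Borel solution on $Y$.*

*Proof.* At each $S\in\mathcal S$ in $Y$, take the least state $u_S$ of the chosen phase. Join two separators of the same component if their chosen states are incompatible. This graph is locally finite by Lemma 5.3(3). Let $\mathcal S'$ be a Borel maximal independent set in it. Every component of $Y$ contains a member of $\mathcal S'$.

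Delete $\bigcup\mathcal S'$ from $Y$. Each remaining component $W$ is adjacent to one or two members of $\mathcal S'$, because among any three members one separates the other two. Consider the solutions that pass through the chosen states at these one or two separators. Label $W$ by the lexicographically least of them, enumerating from the least vertex of these separators. Label each $S\in\mathcal S'$ by $u_S$.

This labeling is Borel. For $S\in\mathcal S'$, every vertex of $S^+\setminus S$ lies in a component $W$ adjacent to $S$. So the labeling equals $u_S$ on all of $S^+$. Every $r$-ball lies in such a set $S^+$ or in a single $W$, and hence passes the test. ∎

### 5.3 No Borel Solution implies Mixing

Let $x$ lie in a regular component. Enumerate the states of this component in a Borel way using $(e_j(x))_j$, and number the phases $1,2,\dots$ in order of first appearance. We call the number given to $P$ its *index* $\operatorname{ind}_x(P)$.

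Fix $q\ge1$. A continuous injection $\varphi:2^{\mathbb N}\to X$ is *mixing at $a$* if

* it maps the $E_0$-class of $a$ into one regular component, and
* for every $n$, no phase of this component has the same index at all points of $\varphi(Q_n(a))$.

**Lemma 5.5.** *Suppose that every component has a solution, but there is no Borel solution. Then, for some $q$, some $\varphi$ is mixing at every $a$.*

*Proof.* Let $\mathcal I$ consist of the Borel sets $A$ such that there is a Borel solution on $[A]$. It contains every $A$ for which $G$ is smooth on $[A]$.

When forming $Z$, make the following sets clopen as well: the union of the non-regular components; the union $X_p$ of the regular components with exactly $p$ phases; and
$$\{x\in X_p:\operatorname{ind}_{\gamma x}=\pi\circ\operatorname{ind}_x\}$$
for all $\gamma\in\Lambda$ and all permutations $\pi$. Choose a nonempty open $U_0\subseteq Z\cap X_p$ for some $p$.

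If $p=0$, take $q=1$. Each $V_n$ contains two distinct points $x,g_nx$ of one component, since $G$ is not smooth on $[V_n]$. Let $U_{n+1}$ be a small neighborhood of $x$. The map given by Lemma 5.1 is then vacuously mixing.

Now let $p\ge1$ and take $q=p$. In round $n$, let $i\in\{1,\dots,p\}$ be congruent to $n$ modulo $p$. There are points $x,g_nx\in V_n$ at which the index $i$ denotes different phases. Otherwise this index would give a Borel choice of a phase on $[V_n]$, and Lemma 5.4 would give $V_n\in\mathcal I$.

Thus $\operatorname{ind}_{g_nx}=\pi_n\circ\operatorname{ind}_x$ for a permutation $\pi_n$ with $\pi_n(i)\ne i$. Let $U_{n+1}$ be a sufficiently small neighborhood of $x$ on which this identity holds. Let $\varphi$ be given by Lemma 5.1.

Fix $a$ and a phase $P$ of $[\varphi(a)]$. Let $j_m$ be the index of $P$ at $\varphi(0^ma_ma_{m+1}\dots)$. By Lemma 5.1(1), $j_m=\pi_m^{a_m}(j_{m+1})$, and so
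$$\operatorname{ind}_{\varphi(a)}(P)=\pi_0^{a_0}\cdots\pi_m^{a_m}(j_{m+1}).$$
Flipping $a_m$ does not affect $j_{m+1}$. Hence it preserves the displayed index exactly when $\pi_m$ fixes $j_{m+1}$.

If this happened for all $m=n,\dots,n+p-1$, then $j_n=\dots=j_{n+p}$ would be a common fixed point of $\pi_n,\dots,\pi_{n+p-1}$. By construction, they have no common fixed point. ∎

### 5.4 Mixing implies Unsolvable

**Lemma 5.6.** *If some $\varphi$ is mixing at almost every $a$, then the instance is neither measurably nor fiid solvable. If $\varphi$ is mixing at every $a$, then it is not Baire solvable either.*

*Proof.* For $x$ in a regular component and a solution $f$ on $[x]$, we define an integer $\psi(x,f)$ in a Borel way.

* If all states of $f$ lie in one phase $P$, put $\psi(x,f)=\operatorname{ind}_x(P)\ge1$.
* Otherwise, by Lemma 5.3(1,2), the class of the state of $f$ changes between finitely many pairs of consecutive separators, and between at least one pair. Let $D(f)$ be the union of the separators in these pairs, and put $\psi(x,f)=-\max_{y\in D(f)}d(x,y)\le0$.

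Suppose that $\varphi$ is mixing at $a$, and that for some solution $f$ on $[\varphi(a)]$,
$$\psi(\varphi(a'),f)=i\quad\text{for all }a'\in Q_n(a).\tag{1}$$
Mixing forces $i\le0$, and therefore $d(\varphi(a),\varphi(a^{(n)}))\le2|i|$. The map $\varphi$ is injective and $G$ is locally finite. So, *for fixed $a$ and $i$, only finitely many $n$ admit a solution $f$ satisfying (1)*.

Assume that the instance is fiid solvable, or measurably solvable. In the second case, use the image of the uniform measure under $\varphi$. In both cases we get a Borel map $F$ such that $F(\cdot,\omega)$ is a solution on $[\varphi(a)]$ for almost all $(a,\omega)$.

For some $i$, the event $\psi(\varphi(a),F(\cdot,\omega))=i$ has positive probability. By Lemma 5.2, the probability that (1) holds with $f=F(\cdot,\omega)$ stays bounded away from zero for large $n$. But the finiteness statement above shows that this probability tends to zero.

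For Baire solvability, take a compatible Polish topology in which $\varphi$ is a homeomorphism onto a clopen set. Suppose that $f$ is a Borel solution on an invariant comeager set. For some $i$, the set $A=\{a:\psi(\varphi(a),f)=i\}$ is comeager in a cylinder, say one of length $m$. A generic $a$ in this cylinder lies in $A$, and so do all $a^{(n)}$ with $n\ge m$. Then (1) holds for all $n\ge m$, a contradiction. ∎

Lemmas 5.5 and 5.6 show that every line-like graph satisfies (A).

**Remark 5.7.** Theorem 1.3 remains true if the test is only required to hold at almost all, or comeagerly many, vertices. For measures, replace $\mu$ by $\sum_j2^{-j-1}\gamma_j\mu$.

For category, isolating all points of a component shows that it has a solution. Next, let $K=\varphi(2^{\mathbb N})$, with $\varphi$ from Lemma 5.5. Make each set $Y_j=\gamma_jK\setminus\bigcup_{i<j}\gamma_iK$ clopen, keeping the topology it inherits from $Z$. The set of $a$ for which some $\gamma_j\varphi(a)$ is a failing vertex of $Y_j$ is meager, and so is its $E_0$-saturation. By Lemma 5.1(2), for every other $a$ the test holds throughout $[\varphi(a)]$. This is all that the proof of Lemma 5.6 uses.

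### 5.5 Not Line-like implies Canopy

We say that $m$ pairwise disjoint finite connected sets form an *$m$-star* if some finite connected set, the *hub*, is disjoint from all of them and adjacent to each.

**Lemma 5.8.** *Let $\mathcal F$ be a Borel family of pairwise disjoint nonempty finite connected sets, with a member in every component of $G$. If $\mathcal F$ contains no $m$-star for some $m\ge3$, then $G$ is line-like.*

*Proof.* Contract each member of $\mathcal F$ to a *marked* vertex. This changes neither the components nor the ends. Now no finite subtree has $m$ marked leaves. A *tripod* is a finite subtree with exactly three leaves, all of them marked.

Suppose that a component contains $k$ disjoint tripods. Join them into one tree by adding $k-1$ paths in turn, each a shortest path between two trees of the current forest. Each path destroys at most two leaves, so at least $k+2$ marked leaves survive. Hence $k<m$. A maximal disjoint Borel family of tripods now shows that $G$ is smooth on the components that contain a tripod. It is also smooth on the components with finitely many marked vertices.

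Consider any other component. Take a spanning tree, and let $L$ be the union of its paths between marked vertices. Since there is no tripod, $L$ is a double ray, or a ray starting at a marked vertex $u$. We use $L$ only for the analysis; the choices below do not depend on it.

A *bypass* of a marked vertex $v$ is a path whose endpoints lie on $L$ on opposite sides of $v$, and whose interior avoids $L$. If there were marked vertices strictly beyond both endpoints, then these two vertices and $v$ would be the leaves of a tripod. So bypasses exist only if $L$ is a ray, and then they start at $u$.

If $L$ is a double ray, every marked vertex therefore separates its two halves. The marked vertices accumulate at exactly two ends, and we select these. A finite set separates them exactly when its removal leaves two components with infinitely many marked vertices. This is a Borel condition, and no finite set satisfies it when $L$ is a ray.

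If $L$ is a ray, let $D$ be the set of marked vertices that do not separate two other marked vertices. Then $u\in D$, and every other member of $D$ has a bypass. Suppose that $D$ is infinite. Then there are bypasses from $u$ that end arbitrarily far along $L$. By local finiteness, two of them share their second vertex, which lies off $L$, and have a marked vertex strictly between their far endpoints. Their union contains a bypass that avoids $u$, which is impossible. So $D$ is finite and nonempty, and $G$ is smooth on these components. ∎

**Lemma 5.9.** *If $G$ is not line-like, then it contains a Borel subdivision of $\mathbb T$.*

*Proof.* Use Section 5.1 with the $\sigma$-ideal of Borel sets $A$ such that $G$ is line-like on $[A]$.

A *pattern* on a nonempty open set $U$ is a finite tree $T$ with vertices in $\Lambda$ such that, for every $x\in U$, the map $h\mapsto hx$ embeds $T$ as a subgraph $T(x)$ of $G$. By the choice of topology, a tree that embeds in this way at one point is a pattern on a neighborhood of that point.

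A rooted pattern is *rich* on $U$ if every nonempty open $V\subseteq U$ contains points $x_1,x_2,x_3$ such that the trees $T(x_i)$ form a 3-star whose hub is adjacent to their three roots.

**Every pattern becomes rich after choosing a root and shrinking $U$.** Suppose not, and let $T$ have $k$ vertices. Shrinking $U$ once for each possible root, we find a nonempty open $V$ that contains no such triple for any root. As in Lemma 5.1, shrink $V$ further so that each $h'^{-1}h$, with $h,h'\in T$, either fixes $V$ pointwise or moves it off itself. Then the trees $T(x)$, $x\in V$, are pairwise disjoint.

Since $G$ is not line-like on $[V]$, Lemma 5.8 gives a $(2k+1)$-star among these trees. Three of its members are adjacent to the hub at the same vertex of the pattern. This is a contradiction.

**The construction.** We build patterns $T_n$ that are rich on $U_n$. Each $T_n$ is a subdivided complete binary tree of height $n$, together with a possibly trivial path from its top vertex to its root. Let $T_0$ be a single vertex, and choose $U_0$ by the statement above.

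In round $n$, take $x_1,x_2,x_3\in V_n$ that witness richness, and write $x_i=k_ix_1$ with $k_i\in\Lambda$. Join the three roots through the hub by a tree whose leaves are exactly these roots. Let $c$ be its vertex of degree three. Together with the trees $T_n(x_i)$, this gives a tree $H(x_1)$.

Here $H$ is a pattern on a neighborhood $O$ of $x_1$, chosen so that the three branches of $H(x)$ at $c$ contain the trees $T_n(k_ix)$. We take $O$ so small that the sets $k_iO$ are disjoint subsets of $V_n$.

Choose a root $\rho$ and a nonempty open $O'\subseteq O$ on which $H$ is rich. Two of the three components of $H-c$, say those numbered $i$ and $j$, do not contain $\rho$. Let $H'$ be the subtree formed by these two branches and the path from $c$ to $\rho$. It has the same root as $H$, so it is rich on $O'$. Put
$$U_{n+1}=k_iO',\qquad g_n=k_jk_i^{-1},\qquad T_{n+1}(k_ix)=H'(x).$$
For $y\in U_{n+1}$, the trees $T_n(y)$ and $T_n(g_ny)$ hang by their roots from the top vertex of $T_{n+1}(y)$, along disjoint paths. So $T_{n+1}$ has the required shape.

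Let $\varphi$ be given by Lemma 5.1, and let $\theta(n,b)$ be the top vertex of $T_n(\varphi(0^nb))$. Since $\varphi(0^n1b)=g_n\varphi(0^{n+1}b)$, the tree $T_{n+1}(\varphi(0^{n+1}b))$ provides paths from $\theta(n,0b)$ and $\theta(n,1b)$ to $\theta(n+1,b)$.

These trees are nested, so each component of $\mathbb T$ is embedded as a subdivision. By Lemma 5.1(2), different components of $\mathbb T$ land in different components of $G$. All the maps are Borel. ∎

### 5.6 Canopy implies Separation

**Definition 5.10.** The problem $\Pi_2$ asks for a bit at each vertex and a set of *broken* gates. Bits must agree across plain arrows. Across an unbroken gate, they must differ by the parity of the gate. Each vertex may also flag its outgoing arrow, subject to three rules:

* a gate is flagged exactly when it is broken;
* at most one flagged arrow enters each vertex;
* if a flagged arrow enters the tail of a plain arrow, then that plain arrow is flagged.

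Suppose that a block is a finite tree directed towards a top vertex. Flags propagate towards the top, and two flagged paths would have to merge. So the rules can be met in this block exactly when *at most one broken gate enters it*.

**Lemma 5.11.** *Every instance of $\Pi_1$ is measurably, Baire and fiid solvable. Every instance of $\Pi_2$ is Baire solvable.*

*Proof.* Output $*$ at the vertices where arbitrarily long directed walks end. This is allowed by König's lemma. Delete these vertices. For each remaining vertex $x$, the length $h(x)$ of the longest directed walk ending at $x$ is finite, and $h$ increases strictly along arrows.

Let $y_0,y_1,\dots$ be the tails of the gates on the forward path from $x$. Whether this sequence is finite depends only on the tree of arrows that contains $x$. If it is finite, solve $\Pi_1$ by its length modulo 2, and solve $\Pi_2$ by the sum of the parities, breaking no gate. From now on, assume that it is infinite.

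For $\Pi_1$, suppose that $\beta$ is a $\{0,1\}$-labeling that takes both values infinitely often along each such sequence. Let $j$ be least with $\beta(y_j)=0$ and $\beta(y_{j+1})=1$. Color $x$ by $2$ if $j=0$, and by $j\bmod 2$ otherwise. Across a plain arrow, $j$ does not change. Across a gate, it either decreases by one or changes from zero to a positive number. So this is a solution.

Independent random bits $\beta$ work almost surely on each component, which gives an fiid solution. Alternatively, put $\beta(x)=b_{h(x)}$ for some $b\in2^{\mathbb N}$. For each component of $G$, the set of $b$ that work is conull and comeager. By Fubini's theorem, a single $b$ works on an invariant conull set. By the Kuratowski–Ulam theorem, a single $b$ works on an invariant comeager set.

For $\Pi_2$, each block under consideration is finite and has a top vertex $y$. List the gates entering it in a Borel order. Given $b\in\mathbb N^{\mathbb N}$, break the gate numbered $b_{h(y)}$, if there is one.

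The gate leaving $y_j$ is broken exactly when $b_{h(y_{j+1})}$ takes one particular value. So for each $x$, a generic $b$ breaks infinitely many gates on the forward path from $x$. By the Kuratowski–Ulam theorem, a single $b$ does this throughout an invariant comeager set. Give $x$ the sum of the parities of the gates that precede the first broken gate on its path. ∎

**Lemma 5.12.** *If $G$ contains a Borel subdivision of $\mathbb T$, then some instance of $\Pi_2$ on $G$ is neither measurably nor fiid solvable.*

*Proof.* Direct the subdivision as in Claim 2.2. Put $\varphi(a)=\theta(0,a)$ and
$$x_k(a)=\theta(k^2,a_{k^2}a_{k^2+1}\dots).$$
Make the arrow leaving $x_k(a)$ a gate of parity $a_{k^2}$, and make all other arrows plain.

Either kind of solvability gives a Borel map $F$ such that $F(\cdot,\omega)$ is a solution on $[\varphi(a)]$ for almost all $(a,\omega)$. Let $c_k(a,\omega)$ be its bit at $x_k(a)$.

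Condition on $\omega$ and on the digits of $a$ from position $(k+1)^2$ on. Then $x_k(a)$ is uniformly distributed over $2^{2k+1}$ vertices whose gates all enter the block of $x_{k+1}(a)$. At most one of these gates is broken. So, outside an event of probability at most $\sum_{k\ge2}2^{-2k-1}=1/24$, we have
$$c_2(a,\omega)=c_{k+1}(a,\omega)+\sum_{j=2}^{k}a_{j^2}\pmod 2\qquad\text{for all }k\ge2 .$$
Flipping digit $k^2$ does not change $x_{k+1}(a)$. Therefore
$$\mathbb P\big[c_2(a,\omega)=c_2(a^{(k^2)},\omega)\big]\le1/12\qquad\text{for all }k\ge2.$$
Now apply Lemma 5.2 with $q=1$ to the events $c_2=0$ and $c_2=1$. It shows that the lower limit of this probability is at least $\mathbb P[c_2=0]^2+\mathbb P[c_2=1]^2\ge1/2$, a contradiction. ∎

By Claim 2.2 and Lemmas 5.9 and 5.12, every graph that is not line-like satisfies (B). By Lemma 5.11, no graph satisfies both (A) and (B).

### 5.7 Complexity

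Fix an LCL and a Borel family of inputs indexed by the points $t$ of a standard Borel space.

In case (A), the states, phases and indices depend on $t$ in a Borel way. By Lemmas 5.5 and 5.6, the instance $t$ has no Borel solution if and only if

* some component has no solution, or
* for some $q$, some continuous injection $\varphi:2^{\mathbb N}\to X$ is mixing at almost every $a$.

Continuity can be taken in the original topology of $X$, since Section 5.1 only refines it. The continuous maps form a Polish space, in which injectivity is a Borel condition. The quantifier "for almost every $a$" preserves Borelness [Kec, 17.25]. So both conditions are analytic in $t$.

In case (B), we use the theorem of Todorčević and Vidnyánszky [TV]. It states that the closed sets $C\subseteq[\mathbb N]^{\mathbb N}$ on which the graph of $y\mapsto y\setminus\{\min y\}$ has a Borel 3-coloring form a $\mathbf\Sigma^1_2$-complete set.

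Given $C$, take the input of Claim 2.2, and delete the gate leaving $v_y$ unless both $y$ and $y\setminus\{\min y\}$ lie in $C$. A Borel solution gives a Borel 3-coloring of $C$. Conversely, given such a coloring, use the color of $y$ on the block of $v_y$ for each $y\in C$, and use $0$ elsewhere. This completes the proof of Theorem 1.3. ∎

## 6 Proof of Corollary 1.4

It suffices to decide whether all graphs in each family are line-like.

**Groups.** If $\Gamma$ is virtually cyclic, then its Cayley graph is finite or two-ended. So all its free Borel actions give line-like graphs.

Conversely, let $\Gamma$ be infinite, and suppose that the graph on the free part of $[0,1]^\Gamma$ is line-like. The action preserves the product measure. Hence a Borel subrelation of the orbit relation that has a Borel transversal has finite classes almost everywhere.

It follows that almost every component $C$ is regular. Each component of $C-\bigcup\mathcal S$ has a finite nonempty set of vertices adjacent to $\bigcup\mathcal S$, so these components are also finite almost everywhere. Thus $C$ is a $\mathbb Z$-indexed chain of finite connected separators, with finitely many finite pieces attached to each. So $\Gamma$ has two ends, and two-ended groups are virtually cyclic.

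**Pathwidth.** Pathwidth does not increase under taking minors, and it is unbounded on complete binary trees. So if $\mathcal G$ has bounded pathwidth, no graph in the family contains a subdivision of $\mathbb T$.

If $\mathcal G$ has unbounded pathwidth, then every finite forest is a minor of one of its members [RS]. A minor of maximum degree three is a topological minor. Hence $\mathbb T$ itself belongs to the family.

**Growth.** In a subdivision of $\mathbb T$, let $v$ be an original vertex of level $n\ge1$. Let $r$ be its distance to a nearest leaf below it. Three paths of length $r$, disjoint apart from $v$, start at $v$, and one of them leads to this leaf. That path passes $n-1$ further branch vertices, each of which has another neighbor. So $|B(v,r)|\ge3r+n$. If $g$ is bounded, no graph in the family contains such a subdivision.

Suppose that $g$ is unbounded. Recursively replace each edge of $\mathbb T$ between levels $n$ and $n+1$ by a path of length $\ell_n$. Choose $\ell_n$ so that $g(\lfloor\ell_n/2\rfloor)\ge2s_n$, where $s_n$ is the number of vertices strictly below a level-$n$ vertex after subdivision.

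An $r$-ball that contains no original vertex of positive level has at most $2r+1$ vertices. Any other $r$-ball contains a unique highest original vertex $v$, say of level $n+1$. At most $3r+1$ of its vertices lie on the three subdivided edges at $v$. It can have further vertices only if it contains a child of $v$. In that case $\ell_n\le2r$, and there are at most $2s_n\le g(r)$ further vertices. So this subdivision belongs to the family. ∎

## 7 Open Problems

1. On which graphs are measurable and fiid solvability equivalent? Theorem 1.3 settles the other five pairs of notions. We do not know the answer even for $\mathbb T$.
2. Does Corollary 1.4(1) hold for LCLs without inputs?
3. Is membership in $\mathsf{BOREL}$ decidable in polynomial space for every fixed virtually cyclic group, as it is for $\mathbb Z$ by [GR]?

## A Proof of Lemma 5.2

Almost every component $[\varphi(a)]$ is infinite. We can therefore encode $(a,\omega)$ by $a$ and the sequence $(\omega(e_j(\varphi(a))))_j$. This code is uniformly distributed on $2^{\mathbb N}\times[0,1]^{\mathbb N}$.

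Fix $\varepsilon>0$. Choose an event $A'$ with $\mathbb P[A\triangle A']<\varepsilon$ that depends only on the first $m$ coordinates of both sequences. Put $p(a)=\mathbb P[A'\mid a]$, which depends only on $a\restriction m$. Each pair $(a^{(j)},\omega)$ has the same law as $(a,\omega)$. So replacing $A$ by $A'$ changes the probability in the lemma by at most $(q+1)\varepsilon$.

Let $B_n$ be the set of $a$ such that the points of $\varphi(Q_n(a))$ have pairwise distances greater than $2m$. We claim that $\mathbb P[B_n]\to1$. Any two of the $q+1$ sequences in $Q_n(a)$ have the joint law of $(a,\tilde a_n)$, where $\tilde a_n$ is obtained from $a$ by flipping one or two digits at fixed offsets from $n$. For fixed $a$, the sequences $\tilde a_n$ are pairwise distinct. Injectivity and local finiteness give $d(\varphi(a),\varphi(\tilde a_n))\to\infty$, which proves the claim.

Now let $n\ge m$ and fix $a\in B_n$. The $q+1$ events $(a',\omega)\in A'$, for $a'\in Q_n(a)$, depend on disjoint sets of labels. They are therefore independent, and each has probability $p(a)$. By Jensen's inequality, the lower limit in the lemma is at least
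$$\mathbb E\big[p(a)^{q+1}\big]-(q+1)\varepsilon\ \ge\ \mathbb P[A']^{q+1}-(q+1)\varepsilon .$$
Letting $\varepsilon\to0$ finishes the proof. ∎
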